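\documentclass[12pt]{amsart}
\usepackage{amssymb}

\begin{document}
\newcommand{\nt}{\noindent}
\newcommand{\bs}{\medskip}
\newcommand{\ms}{\smallskip}
\newcommand{\vf}{\varphi}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cov}{\operatorname{covol}}

\title[A Logarithmic Sobolev Inequality for Roots of Unity]
{The Optimal Logarithmic Sobolev Inequality for Roots of Unity in Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of $m$th roots of unity in characteristic $p$, and let
$\F_q$ be the field it generates. We show that, as soon as $\vf(m)\geq\log q$,
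the Cayley graph of $\F_q$ with respect to $G$ has the same logarithmic
Sobolev constant as a hypercube of the same size, up to an absolute factor.
In particular, all sets of at most $\sqrt q$ elements expand. Writing
$q=m^L$, we deduce that every Gauss period has modulus at most
$m(1-c/(L\log 2L))$, and that the number of vanishing sums of weight $n$ is
asymptotic to $m^n/q$ for $n\geq C\log q\,\log 2L$. The constants do not
depend on $p$, and these estimates are best possible apart from the constants.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an integer $m\geq 2$ prime to $p$. Let $G$ be the group of
$m$th roots of unity in $\overline{\F}_p$, and let $K=\F_p(G)$ have $q=p^k$
elements. For $b\in K$, let $N_n(b)$ count the solutions of
$g_1+\cdots+g_n=b$ with all $g_i\in G$. The integers $n$ with $N_n(0)>0$ form
the {\it weight set\/} $W_p(m)$ of Lam and Leung, whose uniform result in [LL]
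may be stated as follows.

\bs
\nt {\bf Theorem 1.1.} {\it If $m\geq 3$, then $W_p(m)$ contains every integer
$n>(q-1)/m$.}

\bs
Behind this theorem lies the question of how quickly sums of roots of unity
spread out over $K$. The numbers $N_n(b)$ are governed by the {\it Gauss
periods\/} $\eta_a=\sum_{g\in G}\chi_a(g)$, where
$\chi_a(x)=\exp(2\pi i\tr(ax)/p)$ and tr is the trace from $K$ to $\F_p$:
$$ N_n(b)=\frac1q\sum_{a\in K}\eta_a^{\,n}\,\chi_a(-b). \leqno (1.2) $$
The Cauchy--Davenport theorem, which is the main tool in [LL], guarantees only
that a set gains about $m$ elements when $G$ is added to it. One would like to
know instead that it grows by a constant factor. This cannot hold when $m$ is
much smaller than $\log q$. We shall show that it does hold, for all sets of
size up to $\sqrt q$, as soon as $\vf(m)\geq\log q$.

\bs
The strongest form of the result is a logarithmic Sobolev inequality. For a
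function $F\geq 0$ on a probability space, put
$\Ent(F)=\E(F\log F)-(\E F)\log (\E F)$. Finite sets and tori will carry the
uniform measure unless another one is named. For $f:K\to\R$, put
$$ \D(f)=\E_{x\in K}\,\E_{g\in G}\,\bigl(f(x+g)-f(x)\bigr)^2, $$
and let $A_p(m)$ be the least number $A$ such that $\Ent(f^2)\leq A\,\D(f)$ for
all $f$. For a hypercube with $q$ vertices, the corresponding number has order
$\log q$, by a theorem of Gross [Gs]. Our main result is the following.

\bs
\nt {\bf Theorem 1.3.} {\it There is an absolute constant $C$ such that, for
all $p$ and $m$ as above,
$$ \tfrac1{80}\,q^{1/m}\log q\;\leq\;A_p(m)\;\leq\;C\,q^{16/\vf(m)}\log q. $$
In particular, $A_p(m)$ has exact order $\log q$ whenever $\vf(m)\geq\log q$.}

\bs
To state the arithmetic consequences, we write $L=\log q/\log m$, so that $L>1$.

\bs
\nt {\bf Corollary 1.4.} {\it There are absolute constants $c,\,C'>0$ such that
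the following hold whenever $\vf(m)\geq\log q$.}

\ms
\nt (1) {\it For every nonempty $X\subseteq K$,}
$$ \E_{g\in G}\,|(X+g)\setminus X|\;\geq\;c\,|X|\Bigl(1-\frac{\log|X|}{\log q}\Bigr). $$

\nt (2) {\it For every $a\neq 0$,}
$$ |\eta_a|\;\leq\;m\Bigl(1-\frac{c}{L\log 2L}\Bigr). $$

\nt (3) {\it If $n\geq C'\log q\,\log 2L$, then $|N_n(b)-m^n/q|\leq m^{n-1}/q$
for every $b\in K$. In particular, $n\in W_p(m)$.}

\bs
For a fixed $p$, the upper bound in (1.3) is easy, since $G$ contains a basis
of $K$ and one can compare with a product of $k$ cycles of length $p$. The point
of the theorem is its uniformity in $p$, and the case of most interest is $q=p$.

\bs
In that case, two kinds of estimates for small groups are available in the
literature. The sum-product method of Bourgain, Glibichuk and Konyagin [BGK]
gives $\eta_a=o(m)$, but it needs $L$ to be at most a small multiple of
$\log\log p$ (see [Bo]). In that range it is stronger than (1.4)(2). For smaller
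groups there is the theorem of Konyagin ([Ko]; see also [KS]), which gives
$$ |\eta_a|\leq m\bigl(1-c_\varepsilon(\log p)^{-1-\varepsilon}\bigr)
\qquad (m\geq \log p), $$
and hence an asymptotic formula for $N_n(b)$ when
$n\gg_\varepsilon(\log p)^{2+\varepsilon}$. The loss of $\varepsilon$ comes from
Dobrowolski's bound in Lehmer's problem. Corollary 1.4 removes this loss and
gains a further factor $\log m/\log 2L$. For instance, if
$m=\exp((\log p)^{\theta})$ with $0<\theta<1$, the saving
$(\log p)^{-1-\varepsilon}$ becomes $(\log p)^{\theta-1}/\log\log p$. Part (1)
may be viewed as a weak form of the equidistribution that Montgomery, Vaughan
and Wooley [MVW] conjectured for $m/\log p\to\infty$.

\bs
We should say what is not proved here. Part (3) is optimal as a uniform
statement about the {\it number\/} of vanishing sums. For their mere existence
it is natural to hope that $n\gg L\log 2L$ suffices, and we have not been able
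to show this. Bounds exponential in $L$ are proved in [GK] and [CC].

\bs
Our proof uses neither sum-product estimates nor lower bounds for Mahler
measures. The new ingredient is the Trace Lemma 3.1. It produces $O(\log q)$
roots of unity whose traces form a lattice with no dense sublattice. A recent
theorem of Letwin, Reis and Rothvoss [LRR], which sharpens the reverse Minkowski
theorem of Regev and Stephens-Davidowitz [RS], then gives (1.3). We present
examples in \S2, and deduce (1.3) and (1.4) from the Trace Lemma in \S3. The
lemma itself is proved in \S\S4--6.

\section{Extremal Examples}

The first example proves the lower bound in (1.3). The other two concern the
sharpness of (1.4).

\bs
\nt {\bf Example 2.1.} If $f$ is the indicator function of a point, then
$\Ent(f^2)=(\log q)/q$ and $\D(f)=2/q$. Hence $A_p(m)\geq\frac12\log q$. This
gives the lower bound in (1.3) when $q^{1/m}<4$.

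Otherwise, let $H=\lfloor q^{1/(2m)}\rfloor\geq 2$. Put
$w(i)=(2/H)\sin^2(\pi i/H)$ for $0<i<H$, and $w(i)=0$ for all other integers
$i$. This is a probability distribution, and
$$ \sum_i\bigl(\sqrt{w(i+1)}-\sqrt{w(i)}\,\bigr)^2=4\sin^2(\pi/2H)\leq \pi^2/H^2. $$
Take independent integers $c_g$ $(g\in G)$ with distribution $w$, and define
$f\geq 0$ by $f(x)^2=q\cdot\mbox{Prob}(\sum_g c_g\,g=x)$. The triangle
inequality in $\ell^2$, applied on each fiber of $(c_g)\mapsto\sum c_g\,g$,
gives $\D(f)\leq\pi^2/H^2$. The support of $f$ has at most $H^m\leq\sqrt q$
points, so $\Ent(f^2)\geq\frac12\log q$. Therefore
$$ A_p(m)\geq \frac{H^2\log q}{2\pi^2}\geq\frac{q^{1/m}\log q}{80}. $$

\bs
\nt {\bf Example 2.2.} {\it The orders of magnitude in\/} (1.4)(2) {\it and\/}
(1.4)(3) {\it cannot be improved.} Let $p=2$ and $m=3s$, where $s$ is a power of
$3$. Since $2$ is a primitive root modulo $m$, we have $k=\vf(m)=2s\geq\log q$,
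and $L\log 2L$ has order $m$. If $\zeta$ generates $G$, then
$1,\zeta,\dots,\zeta^{2s-1}$ is a basis of $K$, and
$\zeta^{2s+i}=\zeta^i+\zeta^{s+i}$. The first coordinate in this basis is
nonzero at exactly two elements of $G$. Hence $\eta_a=m-4$ for all $a$ in a
certain coset of $G$, which shows that (2) is sharp. For even $n$, (1.2) now
gives
$$ qN_n(0)/m^n\geq 1+m(1-4/m)^n. $$
The asymptotic formula therefore requires $n\gg m\log m$, which has the order of
$\log q\,\log 2L$.

\bs
\nt {\bf Example 2.3.} {\it Even if $L$ stays bounded while $q\to\infty$, the
saving in\/} (1.4)(2) {\it can be as small as $4/L$.} Let $\ell$ be an odd
prime, let $Q$ be a power of $p$ that is a primitive root modulo $\ell$, and let
$m=(Q-1)\ell$. Then $q=Q^{\ell-1}$ and $L<\ell$. As in (2.2), some
$\F_Q$-linear form on $K$ is nonzero at exactly two $\ell$th roots of unity. The
corresponding period is $(\ell-2)(Q-1)-2\geq m(1-4/\ell)$.

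\section{Reduction to the Trace Lemma}

Let $S=(g_1,\dots,g_r)$ be a sequence in $G$, with repetitions allowed, which
contains an $\F_p$-basis of $K$. We attach to it the {\it trace lattice\/}
$$ \Lambda_S=\{\,y\in\Q^r:\ \mbox{for some } a\in K,\
y_i\equiv \tr(ag_i)/p \!\!\pmod{\Z}\ \mbox{ for all } i\,\}, $$
with the usual Euclidean norm. The element $a$ is determined by $y$, and we
denote it by $\alpha(y)$. Thus $\alpha$ induces an isomorphism
$\Lambda_S/\Z^r\cong K$. The dual lattice of $\Lambda_S$ is the lattice of
relations
$$ I_S=\{z\in\Z^r:\ z_1g_1+\cdots+z_rg_r=0\}. $$
By a {\it sublattice\/} we always mean a subgroup, of any rank. Its covolume is
measured in its real span.

\bs
\nt {\bf Trace Lemma 3.1.} {\it Let $\rho=\frac14\,q^{-8/\vf(m)}$. There is a
sequence $S$ as above, of length $r\leq 60\log q$, such that every sublattice
$M$ of $\Lambda_S$ has covolume at least $\rho^{\rk M}$.}

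\bs
We assume this lemma for the rest of the section. We also need two known
inequalities. The first is the logarithmic Sobolev inequality for flat tori
proved in [LRR].

\bs
\nt {\bf Theorem 3.2} (Letwin--Reis--Rothvoss). {\it There is an absolute
constant $C_0$ with the following property. Let $\Lambda\subset\R^r$ be a
lattice of rank $r$ all of whose sublattices have covolume at least $1$, and let
$\Lambda^*$ be its dual. Then $\Ent(F^2)\leq C_0\,\E|\nabla F|^2$ for every
Lipschitz function $F$ on $\R^r/\Lambda^*$.}

\bs
The second is the two-point inequality in its tensorized form (see [DS]). If
$\xi\in\{0,1\}^r$ has independent coordinates, with arbitrary biases, then every
$\phi:\{0,1\}^r\to\R$ satisfies
$$ \Ent_\xi(\phi^2)\leq\frac12\sum_{i=1}^r
\E_\xi\bigl(\phi|_{\xi_i=1}-\phi|_{\xi_i=0}\bigr)^2. \leqno (3.3) $$

\bs
\nt {\bf Proof of (1.3).} Only the upper bound remains. Replacing $f$ by
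$|f|+\varepsilon$ and letting $\varepsilon\to0$, we may assume that $f>0$. Take
$S$ from (3.1). We regard $f$ as a function on $\Z^r$ through
$\Z^r/I_S\cong K$, and put
$$ D_i=\E_{x\in K}\bigl(f(x+g_i)-f(x)\bigr)^2. $$
For $z\in\Z^r$ and $y\in[0,1]^r$, define $F>0$ by
$$ F(z+y)^2=\E_\xi\,f(z+\xi)^2, $$
where the $\xi_i\in\{0,1\}$ are independent and $\xi_i=1$ with probability
$\sin^2(\pi y_i/2)$. The definitions agree on the common faces of the unit
cubes, so $F$ is a Lipschitz function on the torus $\R^r/I_S$. A uniform point
of this torus is given by a uniform $z\in\Z^r/I_S$ and an independent uniform
$y$. For fixed $y$ and $\xi$, the point $z+\xi$ is uniform in $K$. It follows
from this and (3.3) that
$$ \Ent(f^2)=\Ent(F^2)+\E_{z,y}\Ent_\xi\bigl(f(z+\xi)^2\bigr)
\leq \Ent(F^2)+\frac12\sum_iD_i. $$

To estimate $\partial_iF$, put $\beta=\pi y_i/2$ and write
$F^2=F_0^2\cos^2\beta+F_1^2\sin^2\beta$. Here $F_0$ and $F_1$ are the $L^2$
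norms of $f(z+\xi)$ with $\xi_i$ set equal to $0$ and to $1$, and they do not
depend on $y_i$. By Cauchy--Schwarz, $(F_0+F_1)\sin\beta\cos\beta\leq F$. Hence
$$ |\partial_iF|=\frac\pi2\cdot\frac{|F_1^2-F_0^2|\sin\beta\cos\beta}{F}
\leq\frac\pi2\,|F_1-F_0|. $$
By the triangle inequality in $L^2$, we obtain
$\E|\partial_iF|^2\leq(\pi^2/4)D_i$. Applying (3.2) to $\rho^{-1}\Lambda_S$ and
rescaling, we get $\Ent(F^2)\leq C_0\rho^{-2}\,\E|\nabla F|^2$. Thus
$$ \Ent(f^2)\leq\bigl(4\pi^2C_0\,q^{16/\vf(m)}+\tfrac12\bigr)\sum_{i=1}^rD_i. $$
Finally, apply this to $x\mapsto f(ux)$ and average over $u\in G$. The left side
does not change, and each $D_i$ becomes $\D(f)$. Since $r\leq 60\log q$, the
theorem follows. \qed

\bs
\nt {\bf Proof of (1.4).} Write $A=A_p(m)$, so that $A\leq Ce^{16}\log q$. Part
(1) is the inequality $\Ent(f^2)\leq A\,\D(f)$ for the indicator function of $X$.

For the other parts, we use the standard passage from a logarithmic Sobolev
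inequality to a bound for the heat kernel (cf.\ [DS]). Put
$$ \gamma_a=1-\mbox{Re}\,\eta_a/m,\qquad \theta(t)=\sum_{a\in K}e^{-t\gamma_a},
\qquad f=\sum_{a\in K}e^{-t\gamma_a/2}\chi_a. $$
The function $f/q$ is the distribution of a sum of independent uniform terms
$\pm g$, the number of terms being Poisson with mean $t/2$. So $f\geq 0$ and
$\E f=1$. By Parseval's formula, $\E f^2=\theta$ and $\D(f)=-2\theta'$.
Jensen's inequality for $x\log x$, with respect to the probability density $f$,
gives $\E(f^2\log f)\geq\theta\log\theta$. Therefore
$$ \theta\log\theta\leq\Ent(f^2)\leq-2A\,\theta'. $$
Since $\theta(0)=q$, we get $\log\theta(t)\leq e^{-t/(2A)}\log q$. We now fix
$t=2A\log 2L$, so that $\theta(t)\leq\sqrt m$.

To pass from real parts to absolute values, note that
$|\eta_a|^2=\sum_{u\in G}\eta_{a(1-u)}$. Hence
$$ 1-|\eta_a/m|^2=\E_{u\in G}\,\gamma_{a(1-u)}
\geq\tfrac12\,\E_{u\neq1}\,\gamma_{a(1-u)}. $$
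By convexity, $|\eta_a/m|^{4t}\leq\E_{u\neq1}\exp(-t\gamma_{a(1-u)})$. Summing
over $a$ and writing $\nu=4t=8A\log 2L$, we find that
$$ \sum_{a\in K}|\eta_a/m|^{\nu}\leq\sqrt m. \leqno (3.4) $$
The period $\eta_a$ depends only on the coset $aG$. So (3.4) gives
$|\eta_a/m|^\nu\leq m^{-1/2}$ for $a\neq0$, which proves (2). For $n\geq\nu$, it
follows from (1.2) and (3.4) that
$$ \Bigl|\frac{qN_n(b)}{m^n}-1\Bigr|\leq\sqrt m\cdot m^{-(n-\nu)/(2\nu)}
=m^{1-n/(2\nu)}. $$
Taking $n\geq4\nu$, we obtain (3). \qed

\section{Degrees of Lattices}

We recall the part of the theory of Stuhler [St] and Grayson [Gr] that we shall
use. A {\it lattice\/} is a free abelian group $M$ of finite rank with a
Euclidean norm on $M\otimes\R$. The norm $|\ell|$ of a homomorphism
$\ell:M\to\R$ is its operator norm on $M\otimes\R$. For $t\in\R$, put
$$ \deg M=-\log\cov(M),\qquad \deg_tM=\deg M-t\rk M, $$
with $\deg 0=0$, and let
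$$ h_t(M)=\max_{M'\subseteq M}\deg_tM',\qquad h(M)=h_0(M). $$
Only finitely many sublattices $M'$ have $\deg_tM'\geq0$, so the maximum exists
and is nonnegative. A sublattice attaining it will be called {\it
$t$-extremal\/} in $M$. Enlarging the norm can only decrease degrees. Passing to
a sublattice of finite index $j$ decreases the degree by $\log j$.

\bs
\nt {\bf Lemma 4.1.} (1) {\it For sublattices $M_1,\,M_2$ of a lattice,}
$$ \deg_t(M_1+M_2)+\deg_t(M_1\cap M_2)\geq\deg_tM_1+\deg_tM_2. $$

\nt (2) {\it If $N$ is $t$-extremal in some lattice, then every homomorphism
$N\to\Z$ of norm less than $e^t$ is zero.}

\ms
\nt (3) {\it For an orthogonal sum, $h(M_1\oplus M_2)\leq h(M_1)+h(M_2)$.}

\bs
\nt {\bf Proof.} For $N'\subseteq N$, the difference $\deg N-\deg N'$ is the
degree of the projection of $N$ orthogonally to $N'$, plus the logarithm of the
order of the torsion subgroup of $N/N'$.

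For (1), the groups $(M_1+M_2)/M_1$ and $M_2/(M_1\cap M_2)$ are isomorphic, and
the quotient norm on the first is at most that on the second. For (2), suppose
that $\ell(N)=j\Z$ with $j\geq1$. Then
$$ 0\leq\deg_tN-\deg_t\ker\ell=\log(|\ell|/j)-t. $$
For (3), let $N\subseteq M_1\oplus M_2$, and let $N_2$ be its image in $M_2$.
The quotient norm on $N/(N\cap M_1)\cong N_2$ is at least the norm of $N_2$.
Hence $\deg N\leq\deg(N\cap M_1)+\deg N_2$. \qed

\bs
Gram determinants of integer vectors are integers, so $h(\Z^r)=0$. Since $\Z^r$
has index $q$ in $\Lambda_S$, we have
$$ h(\Lambda_S)\leq\log q. \leqno (4.2) $$

\section{Lattices with Short Lifts}

Let $\Lambda\subset\Q^G$ be the trace lattice of the sequence of all elements of
$G$. In this section we use it only as a group, in which $\Z^G$ has index $q$.
The group $G$ acts on $\Q^G$ by $(u\cdot y)_g=y_{ug}$, and it preserves
$\Lambda$. The next lemma is the only place where the irreducibility of the
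cyclotomic polynomial $\Phi_m$ enters.

\bs
\nt {\bf Lemma 5.1.} {\it If $V\subseteq\Q^G$ is a $G$-invariant subspace with
$\dim V<\vf(m)$, then $V\cap\Lambda\subseteq\Z^G$.}

\bs
\nt {\bf Proof.} Fix an isomorphism $\omega$ from $G$ onto the complex $m$th
roots of unity, and put $\pi(y)=\sum_gy_g\,\omega(g)$. Then
$\pi(u\cdot y)=\omega(u)^{-1}\pi(y)$, so $\pi(V)$ is an ideal of the $m$th
cyclotomic field. Its dimension is less than $\vf(m)$, so $\pi(V)=0$.

Let $y\in V\cap\Lambda$ and $a=\alpha(y)$. A generator of $G$ is a root of
$\Phi_m$ in $K$, so there is a ring homomorphism $\Z[\omega(G)]\to K$ with
$\omega(g)\mapsto g^{-1}$. Applying it to $\sum_g(py_g)\,\omega(g)=0$, we get
$$ 0=\sum_{g\in G}\tr(ag)\,g^{-1}=\sum_{i=0}^{k-1}a^{p^i}\sum_{g\in G}g^{p^i-1}=ma, $$
because $m$ does not divide $p^i-1$ for $0<i<k$. Thus $a=0$, that is,
$y\in\Z^G$. \qed

\bs
By a {\it short lift\/} of a lattice $M$, we shall mean a homomorphism
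$\ell=(\ell_g)_{g\in G}:M\to\Lambda$ such that
$$ h(\ell^{-1}(\Z^G))=0\qquad\mbox{and}\qquad |\ell_g|^2\leq\tfrac12
\ \mbox{ for all } g\in G. $$
The first condition alone implies that $h(M)\leq\log q$. Our aim is to improve
this bound when the forms $\ell_g$ are small on average.

\bs
\nt {\bf Proposition 5.2.} {\it Let $M$ be a lattice of rank $n$ with a short
lift $\ell$, and let $v=\E_{g\in G}|\ell_g|^2$. Then}
$$ h(M)\leq 8\Bigl(\frac{n}{\vf(m)}+2v\Bigr)\log q. $$

\bs
The idea is to add many random translates of $\ell$. If the degree of $M$ were
large, this would create a dense lattice of integer vectors. Such vectors must
vanish outside a small set of coordinates. The following lemma shows that random
translates are nearly independent even when these coordinates are ignored.

For a subspace $V\subseteq\Q^G$, put
$$ F(V)=h(\ell^{-1}(V)),\qquad \overline F(V)=\E_{u\in G}\,F(u\cdot V). $$
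For $B\subseteq G$, let $\Q^B$ be the space of vectors supported on $B$.

\bs
\nt {\bf Lemma 5.3.} {\it If $\Q^B\subseteq V\subseteq\Q^G$, then}
$$ \overline F(V)\leq h(M)\Bigl(\frac{\dim V-|B|}{\vf(m)}+\frac{|B|}{m}\Bigr). $$

\bs
\nt {\bf Proof.} We use a symmetry argument familiar from Harder--Narasimhan
filtrations and from Hamidoune's theory of atoms [Ha]. Let $\Psi(V,B)$ be the
left side minus the right side. Applying (4.1)(1) to $0$-extremal sublattices of
$\ell^{-1}(V)$ and $\ell^{-1}(V')$, we get
$$ F(V+V')+F(V\cap V')\geq F(V)+F(V'). $$
The same inequality holds for $\overline F$. The analogous relations for
dimensions and cardinalities are equalities. Therefore
$$ \Psi(V+V',\,B\cup B')+\Psi(V\cap V',\,B\cap B')\geq\Psi(V,B)+\Psi(V',B'). $$
The function $\Psi$ takes finitely many values, so it has a maximum. By the last
inequality, if $(V,B)$ and $(V',B')$ attain the maximum, then so does
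$(V+V',\,B\cup B')$. Since $\Psi$ is $G$-invariant, we may add up the translates
of a maximizing pair. This yields a $G$-invariant maximizing pair $(V,B)$, and it
suffices to show that $\Psi(V,B)\leq0$ for this pair.

Here $B=G$ or $B=\emptyset$. If $B=G$, or if $B=\emptyset$ and
$\dim V\geq\vf(m)$, we need only note that $\overline F(V)\leq h(M)$. In the
remaining case, (5.1) gives $\ell^{-1}(V)\subseteq\ell^{-1}(\Z^G)$, and so
$\overline F(V)=0$. \qed

\bs
\nt {\bf Proof of (5.2).} We may assume that $n\geq1$. Put $\sigma=n/\vf(m)+2v$.
We claim that, for every integer $j\geq1$,
$$ j\,h(M)\,(1-j\sigma)\leq\log q. \leqno (5.4) $$
Granting this, the proposition follows at once. Indeed, if $\sigma\leq\frac12$,
we take $j=\lfloor1/(2\sigma)\rfloor\geq1/(4\sigma)$. If $\sigma>\frac12$, we use
$h(M)\leq\log q$.

To prove (5.4), choose $u_1,\dots,u_j\in G$ uniformly and independently. On the
orthogonal sum $M^j$, define
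$$ \lambda(x_1,\dots,x_j)=\sum_{i=1}^ju_i\cdot\ell(x_i)\in\Lambda. $$
Its coordinates satisfy $|\lambda_g|^2=\sum_i|\ell_{u_ig}|^2$. The sublattice
$\lambda^{-1}(\Z^G)$ has index at most $q$ in $M^j$, and $h(M^j)\geq j\,h(M)$.
Thus a $0$-extremal sublattice $N$ of $\lambda^{-1}(\Z^G)$ satisfies
$$ \deg N\geq j\,h(M)-\log q. \leqno (5.5) $$
Each $\lambda_g$ takes integer values on $N$. By (4.1)(2), it vanishes on $N$
unless $|\lambda_g|\geq1$.

For each $i$, define
$$ B_i=\Bigl\{g\in G:\ \sum_{i'\neq i}|\ell_{u_{i'}g}|^2\geq\tfrac12\Bigr\},\qquad
V_i=\Q^{B_i}+\sum_{i'\neq i}u_{i'}\cdot\Q\,\ell(M). $$
These do not depend on $u_i$. By Markov's inequality $|B_i|\leq2jvm$, and
clearly $\dim V_i-|B_i|\leq jn$. Since $|\ell_{u_ig}|^2\leq\frac12$, every $g$
with $|\lambda_g|\geq1$ lies in $B_i$. So for $x\in N$ we have
$\lambda(x)\in\Q^{B_i}$, and hence $u_i\cdot\ell(x_i)\in V_i$. In other words,
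$$ N\subseteq\bigoplus_{i=1}^j\ell^{-1}(u_i^{-1}\cdot V_i). $$
By (4.1)(3), $\deg N\leq\sum_iF(u_i^{-1}\cdot V_i)$. Averaging first over $u_i$
and using (5.3), we see that the $i$th term has expectation at most
$h(M)\,j\sigma$. Together with (5.5), this gives
$j\,h(M)-\log q\leq j^2\sigma\,h(M)$, which is (5.4). \qed

\section{Choosing the Roots of Unity}

We now prove the Trace Lemma. We need a one-sided, unweighted form of the
sparsification theorem of Batson, Spielman and Srivastava [BSS]. For
completeness, we include their barrier argument, which is short in this case.

\bs
\nt {\bf Lemma 6.1.} {\it Let $\ell_g$ $(g\in G)$ be linear forms on a real
vector space of dimension at most $n$, and let $T>0$. Then there are
$g'_1,\dots,g'_s\in G$, with $s\leq3(n+T)+1$, such that}
$$ \sum_{i=1}^s\ell_{g'_i}(x)^2\geq T\,\E_{g\in G}\,\ell_g(x)^2
\qquad\mbox{\it for all } x. $$

\bs
\nt {\bf Proof.} We may assume that the forms are not all zero. Dividing out
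their common kernel, we may take $\E_g\,\ell_g^2$ as the Euclidean structure.
Then $\ell_g=\langle v_g,\cdot\rangle$ with $\E_g\,v_gv_g^{\top}=I$.

Suppose that $X$ is positive definite and $\Tr X^{-1}\leq1$. Its eigenvalues are
at least $1$, so $R=(X-\frac13I)^{-1}$ is positive definite and
$\Tr R\leq\frac32$. Moreover,
$$ \Delta:=\Tr R-\Tr X^{-1}=\tfrac13\Tr(RX^{-1})\leq\tfrac13\Tr R^2. $$
The average of $v_g^{\top}R^2v_g-\Delta(1+v_g^{\top}Rv_g)$ is
$\Tr R^2-\Delta(1+\Tr R)\geq0$. So, for some $g$, the positive definite matrix
$X'=X-\frac13I+v_gv_g^{\top}$ satisfies
$$ \Tr X'^{-1}=\Tr R-\frac{v_g^{\top}R^2v_g}{1+v_g^{\top}Rv_g}
\leq\Tr R-\Delta\leq1. $$
Start with $X=nI$ and repeat this step $s=\lceil3(n+T)\rceil$ times. At the end,
$(n-s/3)I+\sum_iv_{g'_i}v_{g'_i}^{\top}$ is positive definite, as required. \qed

\bs
\nt {\bf Proof of (3.1).} Put
$$ t=1+\frac{8\log q}{\vf(m)},\qquad\delta=\frac15,\qquad t'=t+\delta. $$
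Since $e^{-t'}\geq\rho$, it suffices to find a sequence of length at most
$60\log q$ whose trace lattice has $h_{t'}=0$. We do this in three steps.

\ms
\nt {\it Step 1: a greedy choice.} Let $S$ be at first a basis of $K$ contained
in $G$. As long as some $g\in G$ satisfies
$h_t(\Lambda_{S,g})\leq h_t(\Lambda_S)-\delta$, append it to $S$. By (4.2), this
stops after at most $5\log q$ steps. From now on $S$ denotes the resulting
sequence, so that
$$ h_t(\Lambda_{S,g})>h_t(\Lambda_S)-\delta\qquad\mbox{for all } g\in G.
\leqno (6.2) $$
Let $M$ be a $t'$-extremal sublattice of $\Lambda_S$. Since $\deg_{t'}M\geq0$ and
$t'\geq1$, (4.2) gives $\rk M\leq\log q$. We claim that, {\it for each $g\in G$,
there is a homomorphism $\ell_g:M\to\Q$ with}
$$ \ell_g(x)\equiv\tr(\alpha(x)g)/p \!\!\pmod{\Z}\qquad\mbox{and}\qquad
|\ell_g|^2\leq\tfrac12. \leqno (6.3) $$

To see this, let $N_g$ be $t$-extremal in $\Lambda_{S,g}$. Let
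$M_g\subseteq\Lambda_S$ be its image under the projection that forgets the last
coordinate. The kernel of this projection on $\Lambda_{S,g}$ is generated by the
last unit vector. If $N_g$ met this kernel nontrivially, we would have
$\deg_tN_g\leq\deg_tM_g-t$, contrary to (6.2). So $N_g$ is the graph of a
homomorphism $\ell_g:M_g\to\Q$. It satisfies the congruence in (6.3), and
$$ h_t(\Lambda_S)-\delta<\deg_tN_g=\deg_tM_g-\tfrac12\log(1+|\ell_g|^2). $$
It follows that $|\ell_g|^2<e^{2\delta}-1<\frac12$, and that
$\deg_tM_g>h_t(\Lambda_S)-\delta$.

It remains to check that $M\subseteq M_g$. Put $M'=M\cap M_g$. By (4.1)(1),
$$ \deg_tM'\geq\deg_tM+\deg_tM_g-\deg_t(M+M_g)>\deg_tM-\delta. $$
If $\rk M'<\rk M$, this gives $\deg_{t'}M'>\deg_{t'}M$, which is impossible. So
$M'$ has finite index in $M$, and the index is less than $e^\delta<2$. Thus
$M'=M$, and (6.3) is proved.

\ms
\nt {\it Step 2: a larger norm on $M$.} Put $T=16\log q$, and define
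$$ \|x\|^2=|x|^2+T\,\E_{g\in G}\,\ell_g(x)^2\qquad(x\in M\otimes\R). $$
We claim that, {\it with respect to this norm,}
$$ \deg M'\leq t\rk M'\qquad\mbox{\it for every sublattice } M'\subseteq M.
\leqno (6.4) $$
By (6.3), $\ell=(\ell_g)$ maps $M'$ into $\Lambda$. If $\ell(x)\in\Z^G$, then
$\alpha(x)=0$, so $x$ is an integer vector. As $\|x\|\geq|x|$, it follows that
$\ell$ is a short lift of $(M',\|\cdot\|)$. Let $e_1,\dots,e_n$ be an orthonormal
basis of $M'\otimes\R$ for the new norm. The number $v$ in (5.2) is then
$\sum_i\E_g\,\ell_g(e_i)^2\leq n/T$. Hence (5.2) gives
$$ \deg M'\leq8n\Bigl(\frac1{\vf(m)}+\frac2T\Bigr)\log q=tn. $$

\ms
\nt {\it Step 3: completing the sequence.} Apply (6.1) to the forms $\ell_g$ on
$M\otimes\R$, and let $S'$ be $S$ followed by $g'_1,\dots,g'_s$. Since $q\geq3$,
the length of $S'$ is at most
$$ \frac{\log q}{\log 2}+5\log q+51\log q+1\leq60\log q. $$
Let $P:\Lambda_{S'}\to\Lambda_S$ be the projection, which is surjective with
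kernel $\Z^s$. For every sublattice $Y\subseteq\Lambda_S$, we have
$$ \deg_{t'}P^{-1}(Y)=\deg_{t'}Y-t's. $$
Therefore $\widetilde M=P^{-1}(M)$ has the largest value of $\deg_{t'}$ among the
sublattices containing $\Z^s$. Now let $N$ be $t'$-extremal in $\Lambda_{S'}$.
By (4.1)(1),
$$ \deg_{t'}(N\cap\widetilde M)-\deg_{t'}N
\geq\deg_{t'}\widetilde M-\deg_{t'}(N+\widetilde M)\geq0. $$
So $N\cap\widetilde M$ is also $t'$-extremal, and we may assume that
$P(N)\subseteq M$.

For $y\in N$, let $y'_1,\dots,y'_s$ be its last $s$ coordinates. By (6.3), the
form $y\mapsto y'_i-\ell_{g'_i}(Py)$ takes integer values on $N$. Its norm is at
most $1+1/\sqrt2<e^{t'}$, so it vanishes by (4.1)(2). Thus $P$ is injective on
$N$, and by the choice of the $g'_i$,
$$ |y|^2=|Py|^2+\sum_{i=1}^s\ell_{g'_i}(Py)^2\geq\|Py\|^2\qquad(y\in N\otimes\R). $$
Applying (6.4) to $P(N)$, we get $\deg N\leq t\rk N$. Hence
$h_{t'}(\Lambda_{S'})=\deg_{t'}N\leq0$, and $S'$ is the required sequence. \qed

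\bs
\nt {\bf Remark 6.5.} The field structure entered the proof of the upper bound in
(1.3) only through (5.1). Let $K$ be any finite abelian group of order $q\geq3$,
and let $G$ be an orbit, generating $K$, of a group $\Gamma$ of automorphisms.
Define the lattices $\Lambda_S$ using the characters $K\to\Q/\Z$ in place of the
trace forms. Let $D$ be the least dimension of a $\Gamma$-invariant subspace
$V\subseteq\Q^G$ with $V\cap\Lambda\not\subseteq\Z^G$. If we start Step 1 from at
most $\log_2q$ generators, and take all translates under $\Gamma$, the same proof
gives $\Ent(f^2)\leq C\,q^{16/D}\log q\cdot\D(f)$.

\end{document}
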